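# Local Forms of the Fractional Reed Bound: Local Demands and Clique Averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies randomized schedules of independent sets in a graph. The fractional Reed bound gives every vertex a probability of at least $2/(\Delta+1+\omega)$, where $\Delta$ is the maximum degree and $\omega$ is the clique number. We examine two conjectures that replace these global parameters by local ones, and we analyze both through a zero-sum game between a scheduler and an attacker. Firstly, we disprove the conjecture of Edwards and King that the fractional chromatic number is at most the largest average of $(d(v)+1+\omega(v))/2$ over a maximal clique. The correct bound is the square of this average, up to logarithmic factors. Secondly, we prove the local demands conjecture of Kelly and Postle for every graph with perfect neighborhoods, which includes all quasi-line graphs. For arbitrary graphs, we show that all vertices can simultaneously receive probability $1/((1-\varepsilon)(d(v)+1)+\varepsilon\,\omega(v))$, with $\varepsilon=1-2^{-\log_3 2}>0.354$. Kelly and Postle conjecture $\varepsilon=1/2$, and we do not reach this value in general.

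*Subject classifications:* Games/group decisions: noncooperative; Networks/graphs: coloring; Mathematics: combinatorics.

## 1. Introduction

Monitoring and communication systems often contain units that cannot be active together, such as detectors that interfere or inspections that need the same crew. An operator who activates a random set of compatible units would like to promise each unit a minimum probability of being active. When the conflicts are described by a graph, such a schedule is a fractional coloring.

The fractional Reed bound is a classical promise of this kind. It depends on the largest degree and the largest clique in the whole graph, so one congested area weakens the promise made to every unit. In this article, we ask: *To what extent can the fractional Reed bound be expressed through what each vertex sees in its own neighborhood?*

Two answers have been conjectured. Both use the quantity $\gamma(v)=(d(v)+1+\omega(v))/2$, where $d(v)$ is the degree of $v$ and $\omega(v)$ is the size of a largest clique containing $v$. Edwards and King (2014) keep a common promise for all vertices, and average $\gamma$ over maximal cliques. Kelly and Postle (2024) promise each vertex its own probability $1/\gamma(v)$.

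### 1.1. Main Contributions

In Section 2, we state the two conjectures. In Section 3, we recast them as questions about the value of a zero-sum game (Proposition 1). This formulation resembles the approach of Dahan, Sela, and Amin (2017) to network inspection. They observe that an additive payoff depends on a mixed strategy only through its marginals, and they bound the value of their game with a cover for the defender and a packing for the attacker.

In our game, the scheduler plays a packing, namely an independent set. We show that a locally optimal packing also provides a cover of the attacker's strategy, and that the size of this cover is controlled by local parameters (Propositions 2 and 3).

In Section 4, we derive three results.

1. The Edwards–King conjecture is false. If $\bar\gamma$ denotes the conjectured bound, the fractional chromatic number is always at most $\bar\gamma^2$, and it can be as large as $\Omega(\bar\gamma^2/\log^3\bar\gamma)$ (Theorem 1).
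2. The Kelly–Postle conjecture holds in every graph when the coefficient $1/2$ of $\omega(v)$ is lowered to $0.354$ (Theorem 2). We know of no earlier result for all graphs with any fixed positive coefficient.
3. The Kelly–Postle conjecture holds with the coefficient $1/2$ when $\omega(v)$ is replaced by the fractional chromatic number of the closed neighborhood of $v$ (Theorem 3). In particular, it holds as stated when all neighborhoods are perfect (Corollary 1).

Thus, we settle the first conjecture, while the second remains open for general graphs. All proofs appear in the supplementary material.

### 1.2. Related Work

Reed (1998) conjectured that $\chi\le\lceil(\Delta+1+\omega)/2\rceil$. The corresponding bound on the independence number is due to Fajtlowicz (1978), and the fractional version is proved in Molloy and Reed (2002). McDiarmid strengthened the latter to $\chi_f\le\max_v\gamma(v)$; see King (2009). Edwards and King (2014) then showed that the maximum over vertices can be replaced by the maximum over edges of the average of $\gamma$ at the two ends. Their conjecture is the next step in this sequence.

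Kelly and Postle (2024) introduced fractional coloring with local demands. The demand $1/(d(v)+1)$ can always be met. They improved it to $1/(d(v)+1/2)$ under the necessary condition that no clique has total demand above one. That result saves an additive constant in the denominator, whereas Theorem 2 saves a fixed fraction of $d(v)+1-\omega(v)$.

Stronger guarantees are known for large degrees when neighborhoods are sparse or have small cliques (Martinsson and Steiner 2025, Davies 2026, Davies et al. 2026). Our results place no such restriction on the graph. We also recall a recent preprint of Abiad, Kumar, and Pragada proving $\alpha(G)\ge\sum_v1/\gamma(v)$. That inequality is the unit-weight consequence of the Kelly–Postle conjecture. It does not yield a schedule, and we do not use it.

Our local optimality arguments come from approximation algorithms for weighted independent sets in claw-free graphs. Berman (2000) analyzed local search on squared weights, and Proposition 3 is his inequality, restated for our purpose. Berman and Krysta (2003) analyzed insertions of at most two vertices under other powers of the weights, and the constant $0.646$ of Proposition 2 already appears in their approximation ratio. The new step is to read these local optima as covers by neighborhoods and cliques in an arbitrary graph, and to turn the covers into schedules by duality.

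## 2. Problem Description

### 2.1. Conflict Model

We consider a finite simple graph $G=(V,E)$ with $V\neq\emptyset$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $\alpha(G)$ for the independence number. For a vector $\rho$ and a set $X$, we write $\rho(X)=\sum_{v\in X}\rho_v$.

A *schedule* is a probability distribution $\sigma$ over the independent sets of $G$. It *serves* a demand $f:V\to(0,1]$ if
$$\mathbb P_{S\sim\sigma}(v\in S)\ge f(v),\qquad\forall v\in V.$$
The *fractional chromatic number* $\chi_f(G)$ is the smallest $k$ for which the constant demand $1/k$ can be served. We use the local parameters
$$D(v):=d(v)+1,\qquad \gamma(v):=\frac{D(v)+\omega(v)}2,\qquad \chi^*(v):=\chi_f(G[N[v]]).$$
They satisfy $\omega(v)\le\chi^*(v)\le D(v)$, and none of them increases when we pass to an induced subgraph containing $v$.

### 2.2. Clique Averages and Local Demands

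Let $\mathcal C(G)$ denote the set of inclusion-wise maximal cliques of $G$, and define
$$\bar\gamma(G):=\max_{C\in\mathcal C(G)}\ \frac1{|C|}\sum_{v\in C}\gamma(v).$$

**Conjecture 1 (Edwards and King 2014).** Every graph satisfies $\chi_f(G)\le\bar\gamma(G)$.

**Conjecture 2 (Kelly and Postle 2024).** In every graph, the demand $f(v)=1/\gamma(v)$ can be served.

Each conjecture would imply McDiarmid's bound. The coefficient $1/2$ of $\omega(v)$ in Conjecture 2 cannot be raised: in the cycle of length five, $D(v)=3$, $\omega(v)=2$, and $\chi_f=5/2$.

## 3. Game-Theoretic Analysis

### 3.1. Zero-Sum Game

Given a demand $f$, we consider the following game $\Gamma(f)$. The scheduler selects an independent set $S$, and the attacker selects a vertex $v$. The scheduler receives $1/f(v)$ if $v\in S$, and zero otherwise.

An *attack strategy* is a probability distribution $\rho$ on $V$. Against it, the set $S$ earns
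$$U(S,\rho):=\sum_{s\in S}\frac{\rho_s}{f(s)}.$$
The payoff of a schedule depends only on its marginals. This leads to the following standard facts.

**Proposition 1.**

(i) *A demand $f$ can be served if and only if, for every attack strategy $\rho$, some independent set $S$ satisfies $U(S,\rho)\ge1$.*

(ii) *Every nonempty $X\subseteq V$ satisfies $\chi_f(G)\ge|X|/\alpha(G[X])$.*

Part (ii) is the bound obtained when the attacker spreads uniformly over $X$. We use it against Conjecture 1. Part (i) allows us to approach Conjecture 2 by answering one attack strategy at a time.

### 3.2. Packings and Covers

In the rest of this section, $\rho\in\mathbb R^V$ has positive entries. For an independent set $S$ and a vertex $u$, let
$$A(u):=S\cap N[u].$$
We view $\rho(A(u))$ as the amount by which $S$ covers $u$. Double counting gives
$$\sum_{u\in V}\rho(A(u))=\sum_{s\in S}\rho_s\,D(s).\tag{1}$$
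Hence, if $\rho(A(u))\ge\rho_u$ for every $u$, then $S$ is a good response for the demand $1/D(v)$. To serve larger demands, we need most vertices to be covered with a surplus, and we need to control the remaining ones.

To *insert* an independent set $T\subseteq V\setminus S$ is to replace $S$ by
$$\Big(S\setminus\bigcup_{u\in T}A(u)\Big)\cup T.$$
The result is again independent. Given $q>0$, we call $S$ *$q$-stable* if the potential $\sum_{s\in S}\rho_s^{\,q}$ cannot be increased by inserting either a single vertex or an independent subset of $N(s)$ for some $s\in S$.

Such a set always exists, since any independent set of maximum potential is $q$-stable. In a $q$-stable set, every $A(u)$ is nonempty. Note that the potential does not involve the demand.

### 3.3. Analysis of Game $\Gamma(f)$

We obtain two covers, using two different exponents.

**Step 1: Covering by neighborhoods and cliques.** Let
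$$p:=\log_23,\qquad\kappa:=2^{-1/p}=0.6457\ldots$$

**Proposition 2.** *Let $S$ be $p$-stable. Then there are cliques $K_s\ni s$, one for each $s\in S$, such that*
$$\rho_u\ \le\ \kappa\,\rho(A(u))+(1-\kappa)\sum_{s\in S:\ u\in K_s}\rho_s,\qquad\forall u\in V.\tag{2}$$

The clique $K_s$ consists of the vertices of $N[s]$ whose insertion would lower the potential by less than half of the contribution of $s$. Two nonadjacent such vertices could be inserted together at a profit, because the loss of $s$ would be paid only once. Every vertex that lies in none of these cliques is covered with a surplus.

**Step 2: Covering by neighborhoods and local schedules.** For each $u\in V$, choose a vertex $s(u)$ of largest weight in $A(u)$. Define
$$B_s:=\{u\in V\mid s(u)=s\}\subseteq N[s],\qquad \delta_u:=2\rho_u-\rho(A(u)).$$
Thus, $\delta_u$ is the amount by which $u$ falls short of being covered twice.

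**Proposition 3 (after Berman 2000).** *Let $S$ be $2$-stable. For every $s\in S$, each independent set $T\subseteq B_s$ satisfies $\delta(T)\le\rho_s$. Consequently,*
$$\delta(B_s)\le\rho_s\,\chi^*(s),\qquad\forall s\in S.\tag{3}$$

This cover has the conjectured coefficient $1/2$. In exchange, $B_s$ need not be a clique, and we pay $\chi^*(s)$ instead of $\omega(s)$.

## 4. Solution of the Scheduling Problems

### 4.1. Clique Averages

**Theorem 1.** *Every graph satisfies $\chi_f(G)\le\bar\gamma(G)^2$. Conversely, there are graphs with $\bar\gamma(G)$ arbitrarily large and*
$$\chi_f(G)\ \ge\ \frac{\bar\gamma(G)^2}{400\,(\log_2\bar\gamma(G))^3}.$$

Thus, Conjecture 1 is false. It remains false if $\bar\gamma$ is replaced by $c\,\bar\gamma^{\,\beta}$, for any constants $c$ and $\beta<2$.

The construction starts from a core that has small cliques and a large fractional chromatic number. Every clique of the core lies in one of a family of small blocks. We attach to each block a large clique of new vertices, which are adjacent to nothing else. The new vertices have a small value of $\gamma$, and they make up almost all of every maximal clique. They therefore lower every clique average, while the attacker can continue to spread over the core.

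### 4.2. Local Demands

Summing (2) over all vertices and using (1) gives our general guarantee.

**Theorem 2.** *Let $\varepsilon:=1-\kappa=1-2^{-\log_32}>0.354$. In every graph, the demand*
$$f(v)=\frac1{(1-\varepsilon)(d(v)+1)+\varepsilon\,\omega(v)}$$
*can be served.*

In particular, every graph has a schedule that contains each vertex $v$ with probability at least $3/(2d(v)+2+\omega(v))$. Using (3) instead of (2) gives the following result.

**Theorem 3.** *In every graph, the demand*
$$f(v)=\frac2{d(v)+1+\chi^*(v)}$$
*can be served.*

Recall that a graph is *quasi-line* if the neighborhood of every vertex is a union of two cliques.

**Corollary 1.** *Conjecture 2 holds for every graph in which each $G[N(v)]$ is perfect. In particular, it holds for quasi-line graphs, and hence for line graphs of multigraphs.*

The corollary is tight for the cycle of length five. Table 1 summarizes the guarantees.

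**Table 1.** Demands that can be served.

| Graphs | Value of $1/f(v)$ | Status |
|---|---|---|
| All | $D(v)$ | Kelly and Postle (2024) |
| All | $\max_u\gamma(u)$ | McDiarmid |
| All | $\bar\gamma(G)$ | False (Theorem 1) |
| All | $\kappa D(v)+(1-\kappa)\,\omega(v)$ | Theorem 2 |
| All | $(D(v)+\chi^*(v))/2$ | Theorem 3 |
| Perfect neighborhoods | $\gamma(v)$ | Corollary 1 |
| All | $\gamma(v)$ | Open |

### 4.3. Refinement Procedure

The schedules of Theorems 2 and 3 can be constructed by column generation, as Dahan, Sela, and Amin do for inspection strategies. Let $q=p$ for Theorem 2, and $q=2$ for Theorem 3. Start from any nonempty family $\mathcal I$ of independent sets, and repeat the following steps.

1. Solve $\Gamma(f)$ with the scheduler restricted to $\mathcal I$. If the value is at least one, return the optimal schedule.
2. Otherwise, let $\rho$ be an optimal attack strategy in the restricted game. In the subgraph induced by the support of $\rho$, perform improving insertions until a $q$-stable set $S$ is reached.
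3. Add $S$ to $\mathcal I$.

The proofs of Theorems 2 and 3 show that $U(S,\rho)\ge1$, whereas every set already in $\mathcal I$ earns less than one. Each round therefore adds a new set, and the procedure terminates. We make no claim about its running time.

## 5. Final Remarks

In this article, we examined two ways of localizing the fractional Reed bound. Averaging over maximal cliques fails by a nearly quadratic margin. Individual demands can be served with the conjectured coefficient when neighborhoods are perfect, and with the coefficient $0.354$ in every graph.

The main remaining question is Conjecture 2 for general graphs. A different exponent in Proposition 2 will not answer it. With exponent $q$, a vertex with one neighbor in $S$ forces $\kappa\ge2^{-1/q}$ in our argument. A vertex with two equally heavy neighbors forces $\kappa\ge\frac12(3/2)^{1/q}$. The larger of these two bounds is smallest at $q=\log_23$.

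A second question concerns averages over cliques of bounded size. The bound of Edwards and King for edges is unaffected by our construction, and it would be interesting to know whether it extends to triangles.

---

# Supplementary Material

## EC.1. Preliminary Results

Besides the minimax theorem and the perfection of complements of bipartite graphs, we use three published results. All three are needed only for Theorem 1.

- **(F1)** (Erdős 1947) For every integer $k\ge3$, some graph on $\lfloor2^{k/2}\rfloor$ vertices has neither a clique nor an independent set of size $k$.
- **(F2)** (Bollobás 1981) For every sufficiently large $\Delta$, some triangle-free $\Delta$-regular graph $F$ satisfies $\alpha(F)\le\frac{2\ln\Delta}{\Delta}\,|V(F)|$.
- **(F3)** (McDiarmid; see King 2009) Every graph satisfies $\chi_f(G)\le\max_v\gamma(v)$.

Recall that $2^p=3$ and $\kappa^p=1/2$. Since $p>1.58$ and $\kappa>0.64$, we also have $p\kappa>1$.

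**Lemma EC.1.** *Let $t_1\ge\dots\ge t_m>0$, and let $\Sigma:=\sum_it_i$ and $P:=\sum_it_i^{\,p}$. Then:*

(a) $P-\tfrac12t_1^{\,p}\le(\kappa\Sigma)^p$;

(b) $P\le\big(\kappa\Sigma+(1-\kappa)t_1\big)^p$.

*Proof of Lemma EC.1.* By homogeneity, we may assume that $t_1=1$. Let $\tau:=\Sigma-1\ge0$. Since each $t_i\le1$, we have $P\le1+\tau$. Since $t\mapsto t^p$ is superadditive, we also have $P\le1+\tau^p$.

For (b), Bernoulli's inequality gives
$$(1+\kappa\tau)^p\ge1+p\kappa\tau\ge1+\tau\ge P.$$

For (a), because $\kappa^p=1/2$, we must show that $2P-1\le(1+\tau)^p$.

- Suppose that $\tau\ge1$. The convex function $(1+\tau)^p$ has value $3$ and derivative $3p/2>2$ at $\tau=1$. Hence $(1+\tau)^p\ge1+2\tau\ge2P-1$.
- Suppose that $0\le\tau\le1$. It suffices to show that $h(\tau):=(1+\tau)^p-1-2\tau^p$ is nonnegative. We have $h(0)=h(1)=0$, and for $\tau>0$,
$$h'(\tau)=p\,\tau^{p-1}\Big[\big(1+\tfrac1\tau\big)^{p-1}-2\Big].$$
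The bracket is decreasing in $\tau$. Thus $h'$ changes sign at most once, from positive to negative, and $h$ attains its minimum over $[0,1]$ at an endpoint. ∎

## EC.2. Proofs of Section 3

*Proof of Proposition 1.* (i) Against the vertex $v$, a schedule $\sigma$ earns $\mathbb P_\sigma(v\in S)/f(v)$. Hence $f$ can be served if and only if the value of $\Gamma(f)$ is at least one. By the minimax theorem, this value equals $\min_\rho\max_SU(S,\rho)$.

(ii) If $\sigma$ serves the constant demand $1/k$, then $|X|/k\le\mathbb E_\sigma|S\cap X|\le\alpha(G[X])$. ∎

*Proof of Proposition 2.* For $u\in V$, define
$$R(u):=\sum_{t\in A(u)}\rho_t^{\,p}-\rho_u^{\,p}.$$
If $u\in S$, then $A(u)=\{u\}$ and $R(u)=0$. If $u\notin S$, then inserting $u$ changes the potential by $-R(u)$, so $R(u)\ge0$. For $s\in S$, let
$$K_s:=\big\{u\in N[s]\ \big|\ R(u)<\tfrac12\rho_s^{\,p}\big\}.$$
Note that $s\in K_s$.

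First, we show that $K_s$ is a clique. Suppose that $u,u'\in K_s$ are distinct and nonadjacent. The vertex $s$ is adjacent to every other vertex of $K_s$, so $u,u'\in N(s)$. In particular, neither belongs to $S$. Inserting $\{u,u'\}$ removes $A(u)\cup A(u')$, and $s$ belongs to both of these sets. The potential therefore increases by at least
$$\rho_u^{\,p}+\rho_{u'}^{\,p}-\Big(\sum_{t\in A(u)}\rho_t^{\,p}+\sum_{t\in A(u')}\rho_t^{\,p}-\rho_s^{\,p}\Big)=\rho_s^{\,p}-R(u)-R(u')>0.$$
This contradicts the $p$-stability of $S$.

Next, we prove (2). Fix $u\in V$, and let $s$ have the largest weight in the nonempty set $A(u)$. We apply Lemma EC.1 to the weights of $A(u)$, so that
$$t_1=\rho_s,\qquad\Sigma=\rho(A(u)),\qquad\rho_u^{\,p}=P-R(u).$$

- If $u\notin K_s$, then $\rho_u^{\,p}\le P-\frac12t_1^{\,p}$. Part (a) gives $\rho_u\le\kappa\,\rho(A(u))$.
- If $u\in K_s$, then $\rho_u^{\,p}\le P$. Part (b) gives $\rho_u\le\kappa\,\rho(A(u))+(1-\kappa)\rho_s$.

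In both cases, (2) follows. ∎

*Proof of Proposition 3.* Fix $s\in S$ and an independent set $T\subseteq B_s$. If $s\in T$, then $T=\{s\}$ and $\delta(T)=\rho_s$.

Otherwise, $T\subseteq N(s)$, so $T$ is disjoint from $S$ and inserting it does not increase the potential. For $u\in T$, the vertex $s$ has the largest weight in $A(u)$. Therefore,
$$\sum_{u\in T}\rho_u^2\ \le\ \rho_s^2+\sum_{u\in T}\ \sum_{t\in A(u)\setminus\{s\}}\rho_t^2\ \le\ \rho_s^2+\rho_s\sum_{u\in T}\big(\rho(A(u))-\rho_s\big).$$
We substitute $\rho_u^2\ge2\rho_u\rho_s-\rho_s^2$ on the left and divide by $\rho_s$. This gives
$$\sum_{u\in T}\big(2\rho_u-\rho(A(u))\big)\le\rho_s,$$
which is the first claim.

For the second claim, let $B_s^+:=\{u\in B_s\mid\delta_u>0\}$. Let $I$ be a random independent set of $G[N[s]]$ that contains each vertex with probability at least $1/\chi^*(s)$. Applying the first claim to $T=I\cap B_s^+$, we obtain
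$$\delta(B_s)\le\delta(B_s^+)\le\chi^*(s)\,\mathbb E\big[\delta(I\cap B_s^+)\big]\le\chi^*(s)\,\rho_s.\qquad∎$$

## EC.3. Proofs of Section 4

*Proof of Theorem 1.*

**Upper bound.** Let $v\in V$, and let $C$ be a maximal clique containing $v$. Every $u\in C$ has $D(u)\ge|C|$ and $\omega(u)\ge|C|$, and hence $\gamma(u)\ge|C|$. Averaging over $C$ gives $|C|\le\bar\gamma(G)$. Consequently,
$$\gamma(v)\le\sum_{u\in C}\gamma(u)\le|C|\,\bar\gamma(G)\le\bar\gamma(G)^2,$$
and (F3) gives $\chi_f(G)\le\bar\gamma(G)^2$.

**Construction.** Let $j$ be a large integer, and set
$$n:=2^j,\qquad c:=2j,\qquad\Delta:=\lfloor n/c\rfloor.$$
We take $j$ large enough that $6c\le n$ and that (F2) applies to $\Delta$. By (F1), there is a graph $H$ on $n$ vertices whose cliques and independent sets all have size less than $c$. Let $F$ be the graph given by (F2). We build $G$ as follows.

1. For each vertex $a$ of $F$, take a copy $H_a$ of $H$.
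2. For each edge $ab$ of $F$, join every vertex of $H_a$ to every vertex of $H_b$. We call the resulting graph the *core*.
3. For each edge $ab$ of $F$, add a clique $L_{ab}$ of $n$ new vertices, and join each of them to all of $H_a\cup H_b$.

There are no other edges.

**Maximal cliques.** The indices of the copies met by a clique of the core are pairwise adjacent in $F$. Since $F$ is triangle-free and has no isolated vertex, every clique of the core lies in $H_a\cup H_b$ for some edge $ab$. It has at most $2c$ vertices, and it can be extended by $L_{ab}$.

Hence every maximal clique $C$ of $G$ meets some $L_{ab}$. Then $C\subseteq L_{ab}\cup H_a\cup H_b$. Each vertex of $L_{ab}$ is adjacent to all other vertices of this set, so $L_{ab}\subseteq C$ by maximality. Thus $C$ consists of the $n$ vertices of $L_{ab}$ and at most $2c$ core vertices. In particular,
$$n\le\omega(v)\le n+2c\le2n,\qquad\forall v\in V.$$

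**Clique averages.** A vertex $v\in L_{ab}$ has $D(v)=3n$, so $\gamma(v)\le5n/2$.

The closed neighborhood of a core vertex lies in its own copy of $H$, in $\Delta$ other copies, and in $\Delta$ of the added cliques. Such a vertex has $D(v)\le(2\Delta+1)n$, so $\gamma(v)\le(2\Delta+3)n/2$.

Core vertices form a fraction at most $2c/n$ of any maximal clique. Therefore,
$$\bar\gamma(G)\ \le\ \frac{5n}2+\frac{2c}n\cdot\frac{(2\Delta+3)n}2\ =\ \frac{5n}2+2c\Delta+3c\ \le\ 5n.$$
Moreover, $\gamma(v)\ge\omega(v)\ge n$ for every vertex, so $n\le\bar\gamma(G)\le5n$.

**Fractional chromatic number.** The indices of the copies met by an independent set of the core are independent in $F$. Each copy contributes fewer than $c$ vertices, so the set has at most $c\,\alpha(F)$ vertices. Applying Proposition 1(ii) to the core, we obtain
$$\chi_f(G)\ \ge\ \frac{n\,|V(F)|}{c\,\alpha(F)}\ \ge\ \frac{n\Delta}{2c\ln\Delta}.$$
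Since $\Delta\ge n/(2c)$ and $2\ln\Delta\le2j=c$, this gives
$$\chi_f(G)\ \ge\ \frac{n^2}{2c^3}\ =\ \frac{n^2}{16\,j^3}\ \ge\ \frac{\bar\gamma(G)^2}{400\,(\log_2\bar\gamma(G))^3}.$$
The last step uses $n\ge\bar\gamma(G)/5$ and $j\le\log_2\bar\gamma(G)$. Finally, $\bar\gamma(G)\ge2^j$ is unbounded. ∎

*Proof of Theorem 2.* Let $\rho$ be an attack strategy, and let $G'$ be the subgraph induced by its support. Take a $p$-stable set $S$ of $G'$, and the cliques $K_s$ given by Proposition 2 in $G'$. We sum (2) over the vertices of $G'$ and use (1) in $G'$. Since $D_{G'}(s)\le D(s)$ and $|K_s|\le\omega(s)$, we obtain
$$1=\sum_u\rho_u\ \le\ \sum_{s\in S}\rho_s\big(\kappa D(s)+(1-\kappa)\,\omega(s)\big)=U(S,\rho).$$
The set $S$ is independent in $G$, so Proposition 1(i) shows that $f$ can be served. ∎

*Proof of Theorem 3.* Define $\rho$ and $G'$ as above, and take a $2$-stable set $S$ of $G'$. The sets $B_s$ partition the vertices of $G'$. We use (1) and (3) in $G'$, where the local parameters are no larger than in $G$:
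$$2=\sum_u2\rho_u=\sum_u\rho(A(u))+\sum_{s\in S}\delta(B_s)\ \le\ \sum_{s\in S}\rho_s\big(D(s)+\chi^*(s)\big)=2\,U(S,\rho).$$
Proposition 1(i) again shows that $f$ can be served. ∎

*Proof of Corollary 1.* The graph $G[N(v)]$ has clique number $\omega(v)-1$. If it is perfect, it can be properly colored with $\omega(v)-1$ colors. Then $G[N[v]]$ can be properly colored with $\omega(v)$ colors, and $\chi^*(v)=\omega(v)$. When this holds for every $v$, Theorem 3 serves the demand $1/\gamma(v)$.

In a quasi-line graph, each $G[N(v)]$ is the complement of a bipartite graph, and is therefore perfect. Line graphs of multigraphs are quasi-line, since the edges adjacent to a given edge form one clique at each of its two ends. ∎
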